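\documentclass[leqno,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{pro}[theo]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{\bf Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\oF}{\overline F}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\be}{\mathbf e}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.}\ }

\begin{document}

\title{\bf The optimal rate of homogenization for accelerated Frenkel-Kontorova models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study damped particles indexed by $\Z^d$, coupled to their neighbours and to a periodic potential, with masses small enough for the dynamics to be monotone. Forcadel, Imbert and Monneau proved that ordered chains with equal masses homogenize to a Hamilton-Jacobi equation. We replace these two hypotheses by a necessary and sufficient condition, and we find the optimal rate of convergence.

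When plane solutions keep a bounded oscillation, as they do in all the cases treated before, the error is $O(\eps^{1/3})$. This rate is attained if $d\ge2$. For chains the error is $o(\eps^{1/3})$, and it can decay more slowly than any prescribed function of this order. The bound on the masses is sharp as well.
\end{abstract}

\noindent{\small{\bf AMS Classification:} 35B27, 35F21, 49L25, 34C12, 37L60.}

\noindent{\small{\bf Keywords:} Frenkel-Kontorova models, periodic homogenization, rate of convergence, monotone systems, hull function.}

\section{Introduction}

This paper determines how fast a damped Frenkel-Kontorova (FK) system approaches its macroscopic limit. The systems have the form
\begin{equation}\label{eq:FK}
m_j\frac{d^2U_j}{d\tau^2}+\frac{dU_j}{d\tau}=F_j(\tau,[U]_j),\qquad [U]_j=(U_{j+k})_{|k|\le r},\qquad j\in\Z^d .
\end{equation}
Here $U_j(\tau)\in\R$ is the position of particle $j$, $m_j>0$ is its mass, and $r\ge1$ is the range of the interaction. The case $d=1$ is that of a chain. We first describe the result for chains of springs, then give the general statement, and finally show that it cannot be improved.

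Convergence to a Hamilton-Jacobi equation was proved by Forcadel, Imbert and Monneau, in \cite{FIM1} for massless chains and in \cite[Theorem 1.5]{FIM2} for chains with $n$ types of particles and a common small mass. A related second order model of traffic flow is treated in \cite{FS}. To our knowledge, no rate was known for \eqref{eq:FK}.

Rates are known for neighbouring problems. We refer to \cite{IM,Ni} for finitely many ODEs, and to \cite{MNT} for convex Hamiltonians that are periodic in the unknown. For nonconvex coercive Hamiltonians $H(x/\eps,Du)$, Capuzzo-Dolcetta and Ishii \cite{CDI} obtained $O(\eps^{1/3})$. The work closest to ours is that of Jang, Sun, Tran and Yu \cite{JSTY}. They prove that the optimal rate for those equations is $\eps^{1/2}$ in dimension one, $\eps^{1/3}$ up to a logarithm in dimension two, and $\eps^{1/3}$ in higher dimensions. They ask whether the error is always $o(\eps^{1/3})$ in dimension two \cite[Open Problem 1.2]{JSTY}. For FK systems the borderline dimension turns out to be $d=1$, and we settle the corresponding question there. Their problem itself is not addressed here.

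\subsection{Chains of springs}

Consider the chain
\begin{equation}\label{eq:springs}
m_jU_j''+U_j'=\kappa_{j+1}(U_{j+1}-U_j)-\kappa_j(U_j-U_{j-1})+f_j(U_j),\qquad j\in\Z,
\end{equation}
where $m_j>0$, $\kappa_j>0$ and the Lipschitz $1$-periodic functions $f_j$ are $n$-periodic in $j$. The particles start at rest from $U_j(0)=\eps^{-1}u_0(\eps j)$. We compare
\begin{equation}\label{eq:ueps}
u^\eps(t,x)=\eps\,U_{\lfloor x/\eps\rfloor}(t/\eps)
\end{equation}
with the viscosity solution of
\begin{equation}\label{eq:HJ}
u^0_t=\oF(Du^0)\quad\text{for }t>0,\qquad u^0(0,\cdot)=u_0 .
\end{equation}

\begin{theo}[\bf Homogenization of chains of springs]\label{th:springs}
Assume $4m_j(\kappa_j+\kappa_{j+1}-f_j')\le1$ a.e.\ for all $j$. There is a Lipschitz function $\oF:\R\to\R$ such that, for every Lipschitz $u_0$ and every $t_0>0$,
\[
\sup_{[0,t_0]\times\R}|u^\eps-u^0|=o(\eps^{1/3})\quad\text{as }\eps\to0 .
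\]
\end{theo}

The masses and the potentials may differ from one type to another, and $u_0$ need not be increasing. Theorem \ref{th:springs} is a special case of Theorem \ref{th:main} and Proposition \ref{pro:crit}(c) below.

\subsection{General systems with several types of particles}

We set $\alpha_j=1/(2m_j)$ and write $V=(V_k)_{|k|\le r}$. The first five assumptions are those of \cite{FIM2}, with a mass that may depend on $j$.
\begin{itemize}
\item[(A1)] {\bf (Regularity)} $F_j$ is continuous, and $L_F$-Lipschitz in $V$ for the sup norm.
\item[(A2)] {\bf (Monotonicity in $V_k$, $k\ne0$)} $F_j$ is non-decreasing in $V_k$ for $k\neq0$.
\item[(A3)] {\bf (Small masses)} $4m_j\,\partial F_j/\partial V_0\ge-1$, that is, $2F_j+\alpha_jV_0$ is non-decreasing in $V_0$.
\item[(A4)] {\bf (Periodicity)} $F_j(\tau+1,V)=F_j(\tau,(V_k+1)_k)=F_j(\tau,V)$.
\item[(A5)] {\bf (Finitely many types)} $F_{j+nl}=F_j$ and $m_{j+nl}=m_j$ for all $l\in\Z^d$.
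\end{itemize}
We fix a non-empty compact convex set of slopes $P\subset\R^d$ and a constant $M_0$. The initial data, which may depend on $\eps$, satisfy
\begin{itemize}
\item[(A0)] {\bf (Initial data)} $u_0$ is Lipschitz with $Du_0\in P$ a.e., and for all $j$
\[
|U_j(0)-\eps^{-1}u_0(\eps j)|\le M_0,\qquad |U_j'(0)|\le M_0 .
\]
\end{itemize}
Assumptions (A1)--(A5) allow uncoupled types that drift apart, so something more is needed to get a single limit equation. Let $U^p$ be the solution starting at rest from $U_j^p(0)=p\cdot j$, and let
\[
\osc_p(\tau)=\sup_{0\le s\le\tau}\ \sup_j\,|U^p_j(s)-U^p_0(s)-p\cdot j| .
\]
We consider two conditions.
\begin{itemize}
\item[(C0)] {\bf (Sublinear oscillation)} $\osc_p(\tau)=o(\tau)$ as $\tau\to\infty$, for each $p\in P$.
\item[(C)] {\bf (Bounded oscillation)} $\osc_p(\tau)$ is bounded for $p\in P$ and $\tau\ge0$.
\end{itemize}

\begin{theo}[\bf Homogenization with the optimal rate]\label{th:main}
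Assume {\rm(A1)--(A5)}, and define $u^\eps$ by \eqref{eq:ueps}.
\begin{itemize}
\item[\rm(i)] If {\rm(C0)} holds, there is a Lipschitz function $\oF$ on $P$ such that, under {\rm(A0)}, $u^\eps\to u^0$ uniformly on $[0,t_0]\times\R^d$ for every $t_0$. If {\rm(C0)} fails at $p$, the rescalings of $U^p$ have no continuous locally uniform limit on $(0,\infty)\times\R^d$.
\item[\rm(ii)] If {\rm(C)} holds, there is a constant $C$ such that, under {\rm(A0)},
\[
|u^\eps(t,x)-u^0(t,x)|\le C\big(\eps+\eps^{1/3}t^{2/3}\big)\qquad\text{for all }\eps>0,\ t\ge0,\ x\in\R^d .
\]
\item[\rm(iii)] If {\rm(C)} holds and $d=1$, then for every $t_0$
\[
\sup_{[0,t_0]\times\R}|u^\eps-u^0|=o(\eps^{1/3})\quad\text{as }\eps\to0,
\]
uniformly over the initial data satisfying {\rm(A0)}.
\end{itemize}
\end{theo}

\begin{pro}[\bf Criteria for bounded oscillation]\label{pro:crit}
Under {\rm(A1)--(A5)}, condition {\rm(C)} holds in each of the following cases.
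\begin{itemize}
\item[\rm(a)] There is one type of particle: $n=1$.
\item[\rm(b)] $d=1$, $P\subset[0,\infty)$, all masses equal $m_0$, and the ordering assumption {\rm(A6)} of \cite{FIM2} holds: whenever $V_{-r}\le\dots\le V_{r+1}$,
\[
2F_{j+1}(\tau,V_{-r+1},\dots,V_{r+1})+\alpha_0V_1\ge 2F_j(\tau,V_{-r},\dots,V_r)+\alpha_0V_0 .
\]
\item[\rm(c)] There is $\kappa>0$ such that $\partial F_j/\partial V_{\be_i}\ge\kappa$ for all $j$ and $i=1,\dots,d$.
\end{itemize}
\end{pro}

\begin{rem}
Case (b) contains \cite[Theorem 1.5]{FIM2}. Indeed, for fixed $x$, the functions $u_j^\eps(\cdot,x)$ of that paper are the rescaled positions of a chain satisfying (A0) with the profile $y\mapsto u_0(x+y/n)$. Its effective Hamiltonian is therefore $p\mapsto\oF(p/n)$ in our notation, and the convergence proved there holds with an error $o(\eps^{1/3})$.
\end{rem}

\subsection{Optimality}

\begin{theo}[\bf The rates are optimal]\label{th:opt}
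Let $0<m_0\le1/12$, $P=[\frac13,\frac25]^d$ and $u_0(x)=\max_{p\in P}p\cdot x$, and let the particles start at rest from $\eps^{-1}u_0(\eps j)$. Consider systems with $n=1$, $r=3$, mass $m_0$, and a time-independent force $F$ satisfying {\rm(A1)--(A5)} with $L_F=6$. Write $\mathcal E(\eps)=u^\eps(1,0)-u^0(1,0)$.
\begin{itemize}
\item[\rm(i)] If $d\ge2$, there are $F$ and $c>0$ such that $\mathcal E(\eps)\ge c\,\eps^{1/3}$ for all small $\eps$.
\item[\rm(ii)] If $d=1$ and $\omega$ is any positive function with $\omega(\eps)\to0$ as $\eps\to0$, there is $F$ such that
\[
\limsup_{\eps\to0}\frac{\mathcal E(\eps)}{\omega(\eps)\,\eps^{1/3}}=+\infty .
\]
\end{itemize}
\end{theo}

For $d=1$ these examples satisfy all the assumptions of \cite{FIM2}, since (A6) follows from (A2) and (A3) when $n=1$. Thus $o(\eps^{1/3})$ is exactly what is true under those assumptions. The examples rest on two interlaced families of slopes, the mechanism used in \cite{JSTY}. There an additional space variable switches between the two families. Here the position of the particle modulo one plays this part, which is why the exponent $1/3$ appears already for $d=1$.

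\begin{theo}[\bf The bound on the mass is optimal]\label{th:mass}
Let $d=n=1$, $m_0>0$ and $\beta>1/(4m_0)$. There are $\kappa>0$ and a smooth $1$-periodic function $f$ such that $F(V)=\kappa(V_1-2V_0+V_{-1})+f(V_0)$ satisfies $\partial F/\partial V_0\ge-\beta$ and has the following property. If $u_0(x)=x+1$ and the particles start at rest from $\eps^{-1}u_0(\eps j)$, then $u^\eps(t,x)$ has no limit as $\eps\to0$, for any $t>0$ and $x\in\R$.
\end{theo}

This is an instance of the classical hysteresis of the damped pendulum; see for instance \cite{LHM}. Both optimality statements concern the whole class of forces. We do not claim that the rate or the mass threshold is optimal for a given model, such as \eqref{eq:springs} with a sine potential.

\subsection{Organization of the article}

Section \ref{s2} contains the comparison principle. In Section \ref{s3} we deduce Theorem \ref{th:main} from two propositions on solutions that are close to planes. The first is proved in Section \ref{s4}, together with Proposition \ref{pro:crit} and the existence of hull functions. The second, which is the main step towards the estimate $o(\eps^{1/3})$, is proved in Section \ref{s5}. The examples are built in Section \ref{s6}.

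\subsection{Notation}

We write $|\cdot|$ for the sup norm, $|\cdot|_1$ for the $\ell^1$ norm and $(\be_i)$ for the canonical basis. $K$ is the diameter of $P$ for $|\cdot|_1$. Inequalities and infima in $\R^2$ are understood componentwise, and $a\in\R$ is identified with $(a,a)$. The constants $C$ depend only on the system, on $P$ and on $M_0$.

\section{Comparison principle and barriers}\label{s2}

Following \cite{BM,FIM2}, we set $\Xi_j=U_j+2m_jU_j'$ and $X_j=(U_j,\Xi_j)$. Then \eqref{eq:FK} becomes
\begin{equation}\label{eq:sys}
U_j'+\alpha_jU_j=\alpha_j\Xi_j,\qquad \Xi_j'+\alpha_j\Xi_j=G_j(\tau,[U]_j),
\end{equation}
where $G_j(\tau,V)=2F_j(\tau,V)+\alpha_jV_0$ is non-decreasing in every $V_k$. All the configurations we consider grow at most linearly in $j$, locally uniformly in $\tau$. In this class, Picard iteration gives a unique global solution of the Cauchy problem. The system is invariant under integer shifts of time, addition of integers, and shifts of $j$ by $n\Z^d$.

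A family $X$, locally Lipschitz in $\tau$, is a \emph{sub-solution at the site $j$} if both relations in \eqref{eq:sys} hold a.e.\ with $\le$. Super-solutions are defined with $\ge$. We fix
\[
\Lambda=\max\big(1,\ (2L_F+\max_j\alpha_j)e^{r}\big).
\]

\begin{lem}[\bf Comparison principle with weights]\label{lem:comp}
Let $X$ be a sub-solution and $Y$ a super-solution at the sites of $\Omega\subset\Z^d$, for $\tau\in[\sigma,\sigma+T]$. Assume that $X_i\le Y_i$ on this interval for every $i\notin\Omega$ within distance $r$ of $\Omega$. Let $e_i(\tau)$ be the positive part of the larger component of $X_i(\tau)-Y_i(\tau)$. Then
\[
e_j(\sigma+s)\le e^{\Lambda s}\sup_{i\in\Omega}e^{-|i-j|}e_i(\sigma)\qquad\text{for }j\in\Omega,\ 0\le s\le T .
\]
\end{lem}

\begin{proof}
The right-hand sides of \eqref{eq:sys} are monotone and Lipschitz. Subtracting the inequalities and integrating, we get for $i\in\Omega$
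\[
e_i(\tau)\le e_i(\sigma)+(2L_F+\alpha_i)\int_\sigma^\tau\max_{|k|\le r}e_{i+k}(s)\,ds .
\]
Hence $E(\tau)=\sup_{i\in\Omega}e^{-|i-j|}e_i(\tau)$ satisfies $E(\tau)\le E(\sigma)+\Lambda\int_\sigma^\tau E$. Gronwall's lemma concludes.
\end{proof}

In particular, ordered solutions stay ordered. Since $se^{-s}\le1$, two solutions also satisfy
\begin{equation}\label{eq:speed}
X_i(\sigma)\le Y_i(\sigma)+K(|i-j|-\Lambda T)^+\ \text{ for all }i\quad\Longrightarrow\quad X_j(\sigma+T)\le Y_j(\sigma+T)+K .
\end{equation}
Let $B$ be the supremum of $|F_j(\tau,V)|$ over all $j$, all $\tau$, and all $V$ with $\max_k|V_k-V_0|\le r\max_P|p|_1$. It is finite by (A1), (A4) and (A5).

\begin{lem}[\bf Barriers]\label{lem:bar}
Let $X$ be a solution and let $\varphi$ be Lipschitz with $D\varphi\in P$. If $X_j(\sigma)\le\varphi(j)$ for all $j$, then $X_j(\sigma+s)\le\varphi(j)+Bs+2m_jB$ for all $j$ and $s\ge0$. The symmetric lower bound also holds.
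\end{lem}

\begin{proof}
The pair $(\varphi(j)+Bs,\ \varphi(j)+Bs+2m_jB)$ is a super-solution.
\end{proof}

\section{Convergence}\label{s3}

In this section we prove Theorem \ref{th:main}, admitting two results that are established in Sections \ref{s4} and \ref{s5}. Let $Z^p$ be the solution of \eqref{eq:sys} with $Z^p_j(0)=p\cdot j$; its first component is $U^p$. From now on we write $\lambda$ for $\oF$.

\begin{pro}[\bf Ergodicity]\label{pro:erg}
Assume {\rm(A1)--(A5)} and {\rm(C0)}. There is a function $\lambda:P\to[-B,B]$, which is $\Lambda$-Lipschitz for $|\cdot|_1$, such that
\[
\Gamma(T):=1+\sup_{p\in P}\sup_j|Z^p_j(T)-p\cdot j-\lambda(p)T|
\]
is $o(T)$ as the integer $T$ tends to infinity. Under {\rm(C)}, $\Gamma$ is bounded.
\end{pro}

\begin{pro}[\bf Transport near almost every slope]\label{pro:transport}
Assume $d=1$, {\rm(A1)--(A5)} and {\rm(C)}. There are a constant $C$ and a set $P_{\rm reg}\subset P$ of full measure, at whose points $\lambda$ is differentiable, with the following property. For $p\in P_{\rm reg}$ and $A\ge1$ there is $T_0(p,A)$ such that, if $T\ge T_0(p,A)$ is an integer and $\psi\in C^{1,1}(\R)$ satisfies $|\psi'|,|\psi''|\le A$, then the solution with $X_i(0)=pi+\psi(i/T)$ satisfies
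\[
X_j(T)\le pj+\lambda(p)T+\psi\big(j/T+\lambda'(p)\big)+C\qquad\text{for all }j .
\]
\end{pro}

What matters in the second proposition is that $C$ does not depend on $A$. Comparison with a single plane would give an error of order $A$.

We extend $\lambda$ to $\R^d$ with the same Lipschitz constant and set $v(\tau,y)=\eps^{-1}u^0(\eps\tau,\eps y)$, so that $v_\tau=\lambda(Dv)$. The comparison principle preserves the inequalities $v(\tau,y+z)-v(\tau,y)\le\max_Pp\cdot z$. Hence $Dv\in P$, $|v_\tau|\le B$, and $v$ does not depend on the extension. By (A0), $|X_j(0)-v(0,j)|\le M$ with $M=M_0(1+2\max_jm_j)$.

We use the cone of dependence for viscosity solutions \cite{CL1} in the following form. If $\phi\in C^1$ satisfies $\phi_\tau\le\lambda(D\phi)$ in the cone $\{\sigma\le\tau\le\sigma+T,\ |y-z|\le\Lambda(\sigma+T-\tau)\}$, then
\begin{equation}\label{eq:cone}
(v-\phi)(\sigma+T,z)\ge(v-\phi)(\sigma,z')\quad\text{for some }z'\text{ with }|z'-z|\le\Lambda T .
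\end{equation}

\begin{proof}[Proof of Theorem \ref{th:main}]
We only bound $X-v$ from above. The lower bound follows by considering $-X$, which solves the system with forces $-F_j(\tau,-V)$ and slopes in $-P$. As in the error analysis of monotone schemes \cite{CL2}, we double the space variable. One step of the scheme is the flow during a long integer time $T$.

\step{Step 1: the induction}
Given a continuous strictly convex function $g\ge0$ on $P$, set
\[
\Psi(x)=\max_{p\in P}\,(p\cdot x-g(p)).
\]
Then $\Psi\in C^1$, $D\Psi\in P$ and $\Psi(0)\le0$. For $\sigma\in\{0,T,2T,\dots\}$, consider the property
\begin{equation}\label{eq:ind}
X_i(\sigma)\le v(\sigma,z)+\Psi(i-z)+E\qquad\text{for all }i\in\Z^d,\ z\in\R^d .
\end{equation}
It holds for $\sigma=0$ with $E=M+\max g$, because $v(0,i)-v(0,z)\le\max_Pp\cdot(i-z)$. Suppose that \eqref{eq:ind} always passes from $\sigma$ to $\sigma+T$ when $E$ is increased by a fixed amount $\Delta$. Taking $z=i$, and using Lemma \ref{lem:bar} between consecutive multiples of $T$, we obtain
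\begin{equation}\label{eq:sum}
X_j(\tau)-v(\tau,j)\le M+\max g+\frac{\tau}{T}\,\Delta+CT\qquad\text{for all }j,\ \tau\ge0.
\end{equation}

\step{Step 2: comparison with a plane}
Assume \eqref{eq:ind}, fix $j$ and $z$, and let $p=D\Psi(j-z)$. Suppose that $|D\Psi-p|_1\le\beta$ on the cube
\[
Q=\{x:\ |x-(j-z)|\le2\Lambda T\}.
\]
We claim that
\begin{equation}\label{eq:crude}
X_j(\sigma+T)\le v(\sigma+T,z)+\Psi(j-z)+E+\Gamma(T)+K+2\Lambda\beta T .
\end{equation}
Indeed, \eqref{eq:cone} with $\phi=p\cdot y+\lambda(p)\tau$ gives $z'$ such that $|z'-z|\le\Lambda T$ and
\[
v(\sigma,z')\le v(\sigma+T,z)+p\cdot(z'-z)-\lambda(p)T .
\]
Moreover, for all $i$,
\[
\Psi(i-z')\le\Psi(j-z)+p\cdot(i-j)-p\cdot(z'-z)+2\Lambda\beta T+K(|i-j|-\Lambda T)^+ .
\]
Inserting both in \eqref{eq:ind}, written at $z'$, we get $X_i(\sigma)\le a+p\cdot i+K(|i-j|-\Lambda T)^+$ with
\[
a=v(\sigma+T,z)+\Psi(j-z)+E+2\Lambda\beta T-\lambda(p)T-p\cdot j .
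\]
We now apply \eqref{eq:speed} to $X$ and $Z^p(\cdot-\sigma)+\lceil a\rceil$. This gives \eqref{eq:crude}.

\step{Step 3: proof of (i) and (ii)}
Take $g(p)=\frac12T^2\,p\cdot p$. Then $D\Psi(x)$ is the Euclidean projection of $x/T^2$ on $P$, so that $\beta\le C/T$. By \eqref{eq:crude} and \eqref{eq:sum},
\[
X_j(\tau)-v(\tau,j)\le M+CT^2+C\tau\,\Gamma(T)/T .
\]
Under (C0), we multiply by $\eps$, let $\eps\to0$ and then $T\to\infty$. This proves the convergence in (i). Under (C), the choice $T=1+\lfloor\tau^{1/3}\rfloor$ gives the bound $C(1+\tau^{2/3})$, which is (ii).

For the converse in (i), note that the solution $(Z^p_{j+nl})_j$ starts between $Z^p(0)+\lfloor np\cdot l\rfloor$ and $Z^p(0)+\lceil np\cdot l\rceil$. Therefore
\begin{equation}\label{eq:lattice}
|Z^p_{j+nl}(\tau)-Z^p_j(\tau)-np\cdot l|\le1\qquad\text{for all }j,l\in\Z^d,\ \tau\ge0 .
\end{equation}
If the rescalings of $U^p$ have a continuous locally uniform limit, then $U^p_j(\tau)-U^p_0(\tau)=o(\tau)$ for each fixed $j$. Together with \eqref{eq:lattice}, this gives $\osc_p(\tau)=o(\tau)$.

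\step{Step 4: a test function adapted to the chain}
Let now $d=1$ and $P=[p_-,p_+]$, and assume (C). Fix $A\ge1$ and set $A'=4\Lambda A+1$. For $p\in P_{\rm reg}$, we enlarge $T_0(p,A')$ so that $T\ge T_0(p,A')$ also implies
\begin{equation}\label{eq:diff}
|\lambda(q)-\lambda(p)-\lambda'(p)(q-p)|\le1/T\qquad\text{for }|q-p|\le A'/T .
\end{equation}
Let $\mathcal G_T=\{p\in P_{\rm reg}:T_0(p,A')\le T\}$. The closures $\overline{\mathcal G_T}$ increase with $T$, and their union has full measure in $P$. So $P\setminus\overline{\mathcal G_T}$ has measure at most $1/A$ for large $T$. Define $g$ by $g(p_-)=g'(p_-)=0$ and
\[
g''=T^2/A\ \text{ on }\overline{\mathcal G_T},\qquad g''=T^2\ \text{ on }P\setminus\overline{\mathcal G_T}.
\]
Then $0\le g\le CT^2/A$. The function $\Psi'$ is the inverse of $g'$, extended by constants, so it is $(A/T^2)$-Lipschitz.

\step{Step 5: proof of (iii)}
We show that Step 1 applies with $\Delta=C$, independent of $A$. Assume \eqref{eq:ind} and fix $j$ and $z$.

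\smallskip\noindent{\it Case 1: $\Psi'(Q)$ does not meet $\overline{\mathcal G_T}$.} Then $\Psi'$ is $T^{-2}$-Lipschitz on $Q$, and \eqref{eq:crude} holds with $\beta=2\Lambda/T$.

\smallskip\noindent{\it Case 2: $\Psi'(Q)$ meets $\overline{\mathcal G_T}$.} Then there is $p_0\in\mathcal G_T$ with $|\Psi'-p_0|\le A'/T$ on $Q$. Set $c=\lambda'(p_0)\in[-\Lambda,\Lambda]$, $\mu=\lambda(p_0)-cp_0$ and
\[
\phi(\tau,y)=-\Psi\big(j+c(\sigma+T-\tau)-y\big)+(\mu-1/T)(\tau-\sigma).
\]
In the cone, the argument of $\Psi$ stays in $Q$. So $\phi_\tau=c\phi_y+\mu-1/T\le\lambda(\phi_y)$ by \eqref{eq:diff}. By \eqref{eq:cone} there is $z'$ with $|z'-z|\le\Lambda T$ and
\begin{equation}\label{eq:foot}
v(\sigma,z')+\Psi(j+cT-z')+\mu T\le v(\sigma+T,z)+\Psi(j-z)+1 .
\end{equation}
Define $\psi$ by
\[
p_0y+\psi(y/T)=v(\sigma,z')+\Psi(y-z')+E\qquad\text{for }|y-j|\le\Lambda T,
\]
and extend it to a $C^1$ function that is affine on each of the two remaining half-lines. Then $|\psi'|,|\psi''|\le A'$, and \eqref{eq:ind} gives
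\[
X_i(\sigma)\le p_0i+\psi(i/T)+K(|i-j|-\Lambda T)^+\qquad\text{for all }i.
\]
Using \eqref{eq:speed}, Proposition \ref{pro:transport} and then \eqref{eq:foot}, we obtain
\[
X_j(\sigma+T)\le v(\sigma,z')+\Psi(j+cT-z')+\mu T+E+C\le v(\sigma+T,z)+\Psi(j-z)+E+C .
\]

Thus, for all large $T$, \eqref{eq:sum} reads
\[
X_j(\tau)-v(\tau,j)\le M+C\big(T^2/A+\tau/T+T\big).
\]
With $T=\lceil(A\tau)^{1/3}\rceil$, the right-hand side is at most $CA^{-1/3}\tau^{2/3}$ for $\tau$ larger than a threshold that does not depend on the initial data. Since $A$ is arbitrary, the error is $o(\tau^{2/3})$ as $\tau\to\infty$. Together with (ii) for bounded $\tau$, this proves (iii).
\end{proof}

\section{Ergodicity and hull functions}\label{s4}

\subsection{Ergodicity}

For an integer $T\ge0$, let $a_T(p)$ be the largest integer and $b_T(p)$ the smallest integer such that
\[
a_T(p)\le Z^p_j(T)-p\cdot j\le b_T(p)\qquad\text{for all }j .
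\]
By Lemma \ref{lem:bar}, both are at most $BT+C$ in absolute value. We use the classical sub-additivity argument for rotation numbers, as in \cite{FIM2,Ni}.

\begin{proof}[Proof of Proposition \ref{pro:erg}]
For $s\le T$ we have $|F_j(s,[U^p]_j)|\le B+L_F\osc_p(T)$. By \eqref{eq:FK}, the velocities obey the same bound. Hence
\begin{equation}\label{eq:ba}
b_T(p)-a_T(p)\le C(1+\osc_p(T)).
\end{equation}
The comparison principle gives $b_{T+T'}\le b_T+b_{T'}$ and $a_{T+T'}\ge a_T+a_{T'}$. By Fekete's lemma and (C0), $a_T/T$ and $b_T/T$ have a common limit $\lambda(p)\in[-B,B]$, and $a_T\le\lambda(p)T\le b_T$. Thus $\Gamma(T)\le1+\sup_P(b_T-a_T)$, which is bounded under (C).

For $p,q\in P$ and all $i,j$, we have
\[
q\cdot i\le p\cdot i+(q-p)\cdot j+\Lambda T|p-q|_1+K(|i-j|-\Lambda T)^+ .
\]
By \eqref{eq:speed}, it follows that
\[
Z^q_j(T)-q\cdot j\le Z^p_j(T)-p\cdot j+\Lambda T|p-q|_1+K+1 .
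\]
So $a_T/T$ and $b_T/T$ are $\Lambda$-Lipschitz up to an error $(K+2)/T$. Therefore $\lambda$ is $\Lambda$-Lipschitz, and the convergence $(b_T-a_T)/T\to0$ is uniform on the compact set $P$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{pro:crit}]
Case (a) is \eqref{eq:lattice}.

In case (b), let $e_j$ be the positive part of the larger component of $Z^p_j-Z^p_{j+1}$, and let $\bar e_j=\max_{|k|\le r}e_{j+k}$. The sequence $V_k=U^p_{j+k}+k\bar e_j$, $-r\le k\le r+1$, is non-decreasing. So (A6) and (A1) give
\[
G_j(\tau,[U^p]_j)-G_{j+1}(\tau,[U^p]_{j+1})\le C\bar e_j .
\]
Since $e_j(0)=0$, the proof of Lemma \ref{lem:comp} yields $e_j\equiv0$. Hence $0\le U^p_j-U^p_0\le np+1$ for $0\le j\le n$, and \eqref{eq:lattice} concludes.

In case (c), set $(u_j,\xi_j)(s)=Z^p_j(T+s)-Z^p_j(s)-a_T$. These functions are non-negative and satisfy
\[
u_j'+\alpha_ju_j=\alpha_j\xi_j,\qquad \xi_j'+\alpha_j\xi_j\ge2\kappa\,u_{j+\be_i}\quad(i=1,\dots,d).
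\]
By the definition of $b_T$ and \eqref{eq:lattice}, one of the two components is at least $b_T-a_T-2$ at $s=0$ on a whole class of sites modulo $n\Z^d$. For each $j$, this class contains a site $j'\in j+\{1,\dots,n\}^d$. Integrating the inequalities successively along a monotone lattice path from $j'$ to $j$, we get
\[
u_j(1),\ \xi_j(1)\ge c\,(b_T-a_T-2),
\]
with $c\in(0,1)$ independent of $j$, $T$ and $p$. Thus $a_{T+1}\ge a_T+c(b_T-a_T)-C$, while $b_{T+1}\le b_T+C$. It follows that $b_T-a_T$ is bounded, and Lemma \ref{lem:bar} gives (C).
\end{proof}

\subsection{Hull functions}

Until the end of Section \ref{s5} we assume $d=1$ and (C). The hull functions below are those of \cite{FIM2}, written in a moving frame. We give a construction because (A6) is not assumed.

\begin{lem}[\bf Existence of hull functions]\label{lem:hull}
For each $q\in P$ there are functions $w^q_j:\R\times\R\to\R^2$, $n$-periodic in $j$ and non-decreasing in the second variable, such that $\big(w^q_j(\tau,\theta+qj)\big)_j$ solves \eqref{eq:sys} on $\R$ for every $\theta$, and
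\begin{gather*}
w^q_j(\tau,\theta+1)=w^q_j(\tau,\theta)+1,\qquad w^q_j(\tau+1,\theta)=w^q_j(\tau,\theta+\lambda(q)),\\
|w^q_j(\tau,\theta)-\theta-\lambda(q)\tau|\le C .
\end{gather*}
\end{lem}

\begin{proof}
Write $\lambda=\lambda(q)$ and let $S$ be the flow from time $0$ to time $1$. It is monotone. By Lemma \ref{lem:comp}, it is continuous for the pointwise convergence of configurations that stay at a bounded distance from $(qj)_j$. Define
\[
Y_j^{\theta,k_0}=\inf\big\{Z^q_{j+nl}(k)+i:\ k,l,i\in\Z,\ k\ge k_0,\ nql+\lambda k+i\ge\theta\big\},\qquad Y^\theta=\sup_{k_0\ge0}Y^{\theta,k_0}.
\]
These configurations lie within $C$ of $(\theta+qj)_j$ by Proposition \ref{pro:erg}. We have $SY^{\theta,k_0}\le Y^{\theta+\lambda,k_0+1}$, hence $SY^\theta\le Y^{\theta+\lambda}$. So the sequence $S^kY^{\theta-k\lambda}$ is non-increasing. By comparison with $Z^q$, it stays within $C$ of $(\theta+qj)_j$.

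Its limit $W^\theta$ satisfies $SW^\theta=W^{\theta+\lambda}$. It inherits from $Y^\theta$ the monotonicity in $\theta$ and the relations $W^{\theta+1}=W^\theta+1$ and $W^\theta_{j+n}=W^{\theta+nq}_j$. We let $\big(w_j^q(\tau,\theta+qj)\big)_j$ be the solution that equals $W^{\theta+k\lambda}$ at each time $k\in\Z$. The bound at non-integer times follows from Lemma \ref{lem:bar}.
\end{proof}

We fix one such family for each $q$. No regularity in $q$ is required.

\begin{lem}[\bf Flat parts]\label{lem:flat}
Let $\theta<\theta'$. If one component of $w^q_j(\tau,\theta')-w^q_j(\tau,\theta)$ vanishes at some time, then $\lambda(q)$ is rational and both components vanish at all times.
\end{lem}

\begin{proof}
The difference $(u,\xi)$ is bounded and non-negative on $\R$, with $u'+\alpha_ju=\alpha_j\xi$ and $\xi'+\alpha_j\xi\ge0$. If $u(\tau_0)=0$, then $u$, and hence $\xi$, vanishes for $\tau\le\tau_0$. If $\xi(\tau_0)=0$, then $\xi$ vanishes for $\tau\le\tau_0$, and so does $u$ because it is bounded.

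Therefore $w_j^q(0,\cdot)$ is constant on $[\theta,\theta']-k\lambda(q)+i$ for all large integers $k$ and all $i\in\Z$. If $\lambda(q)$ were irrational, the interiors of these intervals would cover $\R$. This contradicts $w^q_j(0,\theta+1)=w^q_j(0,\theta)+1$. So $\lambda(q)$ is rational. Then $(u,\xi)$ is periodic in time, and it vanishes identically.
\end{proof}

\section{Transport near almost every slope}\label{s5}

In this section we prove Proposition \ref{pro:transport}. The examples of Section \ref{s6} are slow because hull functions with close slopes can be far apart. By Lebesgue's density theorem, this does not happen near a typical slope. We can then change the slope many times, paying each time a small shift in $\theta$. Flat parts need a separate argument, because there a small vertical error is not compensated by a small shift in $\theta$.

\subsection{Regular slopes}

Let $N\ge1$ be an integer and $\rho=1/N$. A \emph{cell} is an interval $[a,a+\rho]$ with $a\in\rho\Z$. It is \emph{flat} for $q$ and $j$ if $w^q_j(\tau,a)=w^q_j(\tau,a+\rho)$ for all $\tau$.

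\begin{lem}[\bf Classes of slopes]\label{lem:classes}
For each $N$, the set $P$ is a countable union of classes $\mathcal K$, each of one of the following two kinds.
\begin{itemize}
\item[\rm(I)] No cell is flat for any $q\in\mathcal K$ and any $j$.
\item[\rm(R)] The function $\lambda$ is constant on $\mathcal K$, and for each $j$ all $q\in\mathcal K$ have the same flat cells.
\end{itemize}
Moreover, for each class there is $\delta>0$ such that, if $q,q'\in\mathcal K$ and $[\theta,\theta']$ contains a cell that is not flat for $j$, then
\begin{equation}\label{eq:switch}
w^{q'}_j(\tau,\theta)+\delta\le w^q_j(\tau,\theta').
\end{equation}
This holds for $\tau=0$ in case {\rm(I)} and for all $\tau$ in case {\rm(R)}.
\end{lem}

\begin{proof}
By periodicity, only finitely many cells and sites matter.

If $\lambda(q)$ is irrational, Lemma \ref{lem:flat} shows that no cell is flat. It also gives $\delta\in\{1,\frac12,\frac13,\dots\}$ such that both components of $w^q_j(0,\cdot)$ increase by at least $2\delta$ across each cell. We sort these slopes according to $\delta$. We then subdivide each group into countably many classes, in each of which the values $w^q_j(0,a)$, $a\in\rho\Z$, agree up to $\delta$.

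If $\lambda(q)$ is rational, the increment across a non-flat cell is positive, continuous and periodic in $\tau$. So it is at least $2\delta$ at all times, for some $\delta$ of the same form. We sort these slopes according to $\lambda(q)$, to the flat cells and to $\delta$. The functions $\tau\mapsto w^q_j(\tau,a)-\lambda(q)\tau$ then lie in a separable space of continuous periodic functions. So we can subdivide each group into countably many classes in which they agree up to $\delta$.

In both cases, if $[a,a+\rho]\subset[\theta,\theta']$ is not flat, then
\[
w^{q'}_j(\tau,\theta)+\delta\le w^q_j(\tau,a)+2\delta\le w^q_j(\tau,\theta').\qedhere
\]
\end{proof}

We define $P_{\rm reg}$ as the set of irrational interior points $p$ of $P$ at which $\lambda$ is differentiable and which, for every $N$, are density points of the closure of their class. It has full measure in $P$.

\subsection{Proof of Proposition \ref{pro:transport}}

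Fix $p\in P_{\rm reg}$ and $A\ge1$. Let $N=\lceil A\rceil$ and $\rho=1/N$, and let $\mathcal K$ be the class of $p$, with its constant $\delta$. Below, ``$T$ large'' means large in terms of $p$ and $A$, while the constants $C$ and $C_1$ depend on neither. Set $c=\lambda'(p)$ and
\[
\Phi(\tau,y)=py+\lambda(p)\tau+\psi\Big(\frac{y+c\tau}{T}\Big),\qquad \mathcal K_T=\mathcal K\cap\Big[p-\frac{2A}T,\,p+\frac{2A}T\Big].
\]
We have $|\Phi_y-p|\le A/T$ and $|\Phi_{yy}|\le A/T^2$. For $T$ large, every point of $[p-A/T,p+A/T]$ is within $1/T$ of a point of $\mathcal K_T$, and
\begin{equation}\label{eq:diff2}
|\lambda(q)-\lambda(p)-c(q-p)|\le1/T\qquad\text{for }q\in\mathcal K_T .
\end{equation}
Let $\tau_k=\lfloor kT/N\rfloor$. We prove by induction on $k=0,\dots,N$ that
\begin{equation}\label{eq:Hk}
X_j(\tau_k)\le w^q_j\big(0,\Phi(\tau_k,j)+E_k\big)\qquad\text{for all }j\in\Z\text{ and all }q\in\mathcal K_T,
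\end{equation}
with $E_0=C$ and $E_{k+1}=E_k+C\rho$. The case $k=0$ follows from Lemma \ref{lem:hull}. The case $k=N$ gives $X_j(T)\le\Phi(T,j)+C$, which is the proposition. So we assume \eqref{eq:Hk} for some $k<N$, and we set $h=\tau_{k+1}-\tau_k\le2\rho T$.

\step{Step 1: comparison with the hull function of the local slope}
For each $j$, choose $q_j\in\mathcal K_T$ within $1/T$ of $\Phi_y(\tau_k,j)$. Let $R=4\Lambda\rho T$. Since $A\rho\le1$, for $|i-j|\le R$ we have
\[
\Phi(\tau_k,i)\le\Phi(\tau_k,j)+q_j(i-j)+C_1\rho,\qquad C_1=4\Lambda+8\Lambda^2 .
\]
Set $\varphi_j=\Phi(\tau_k,j)+E_k+C_1\rho$, and compare $X(\tau_k+s)$ with the solution $\big(w^{q_j}_i(s,\varphi_j+q_j(i-j))\big)_i$. By \eqref{eq:Hk}, the excess at $s=0$ vanishes for $|i-j|\le R$. It is at most $1+|i-j|$ elsewhere, for $T$ large. As $\Lambda h\le R/2$, Lemma \ref{lem:comp} bounds the excess at the site $j$ by $(1+R)e^{-R/2}$. Hence, for $T$ large,
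\begin{equation}\label{eq:local}
X_j(\tau_k+s)\le w^{q_j}_j(s,\varphi_j)+\delta\qquad\text{for all }j\text{ and }0\le s\le h .
\end{equation}

\step{Step 2: classes of kind (I)}
Every interval of length $2\rho$ contains a cell. So \eqref{eq:local} and \eqref{eq:switch} give, for all $q\in\mathcal K_T$,
\[
X_j(\tau_{k+1})\le w^{q_j}_j\big(0,\varphi_j+\lambda(q_j)h\big)+\delta\le w^q_j\big(0,\varphi_j+\lambda(q_j)h+2\rho\big).
\]
We have $\Phi_\tau=\lambda(p)+c(\Phi_y-p)$ and $|\Phi_{\tau\tau}|\le\Lambda^2A/T^2$. With \eqref{eq:diff2}, this yields
\[
\lambda(q_j)h\le\Phi(\tau_{k+1},j)-\Phi(\tau_k,j)+C\rho .
\]
Hence \eqref{eq:Hk} holds for $k+1$.

\step{Step 3: classes of kind (R), choice of the cuts}
Now $\lambda$ is constant on $\mathcal K$, and $p$ is an accumulation point of $\mathcal K$. So $c=0$ and $\Phi(\tau_{k+1},j)=\Phi(\tau_k,j)+\lambda(p)h$.

Let $\nu=4r+3$. For a site $j$, let $\mathcal B_j$ be the union of the intervals $[a-\rho,a+\rho]$, over the non-flat cells $[a,a+\rho]$ that are immediately preceded by $\nu-1$ flat cells. There are at most $N/\nu$ such cells per period. So $\mathcal B_j$ is a closed $1$-periodic set of measure at most $2/\nu$ per period, and it depends only on $j$ modulo $n$. If $\theta\notin\mathcal B_j$, then at least one of the following holds:
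\begin{itemize}
\item[(a)] $[\theta-\nu\rho,\theta]$ contains a cell that is not flat for $j$;
\item[(b)] $[\theta,\theta+\rho]$ is covered by cells that are flat for $j$.
\end{itemize}
Indeed, let $a_0\le\theta<a_0+\rho$ with $a_0\in\rho\Z$. If (a) fails, the $\nu-1$ cells below $a_0$ are flat. Then $\theta\notin\mathcal B_j$ forces the two cells above $a_0$ to be flat.

Since $2(2r+1)/\nu<1$, there are an open interval $J$ and $\gamma>0$ such that
\begin{equation}\label{eq:safe}
\operatorname{dist}(\theta+pi,\mathcal B_i)\ge\gamma\qquad\text{for }\theta\in J+\Z,\ |i|\le r .
\end{equation}
We call $j\in n\Z$ a \emph{cut} if $\varphi_j+\nu\rho\in J+\Z$. The rotation by the irrational number $np$ is minimal, and $|\varphi_{j+1}-\varphi_j-p|\le A/T$. Hence there is $L$, depending only on $p$ and $N$, such that for $T$ large any $L$ consecutive integers contain a cut.

\step{Step 4: classes of kind (R), a piecewise plane super-solution}
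Fix $q\in\mathcal K_T$. For $j\in\Z$, let $j^*$ be the largest cut with $j^*\le j$, and define
\[
\theta_j=\varphi_{j^*}+q(j-j^*)+\nu\rho+3AL/T,\qquad Y_j(s)=w^q_j(s,\theta_j).
\]
Since $|\varphi_{j+1}-\varphi_j-q|\le3A/T$, we have
\begin{equation}\label{eq:theta}
\varphi_j+\nu\rho\le\theta_j\le\varphi_j+\nu\rho+6AL/T .
\end{equation}
In particular, $X(\tau_k)\le Y(0)$ by \eqref{eq:Hk}.

If $j$ is at distance larger than $r$ from all cuts, then $\theta_{j+i}=\theta_j+qi$ for $|i|\le r$. So $Y$ solves \eqref{eq:sys} at $j$. Otherwise, \eqref{eq:safe} and \eqref{eq:theta} show that $\theta_j\notin\mathcal B_j$ for $T$ large, and we distinguish two cases.

If (a) holds for $\theta_j$, then $[\varphi_j,\theta_j]$ contains a non-flat cell. By \eqref{eq:local} and \eqref{eq:switch}, $X_j(\tau_k+s)\le Y_j(s)$ for all $s\in[0,h]$.

If (b) holds, then $Y_j(s)=w^q_j(s,\theta_j+\rho)$ for all $s$. By \eqref{eq:theta}, $\theta_{j+i}\le\theta_j+\rho+qi$ for $|i|\le r$ and $T$ large. So $Y$ coincides at $j$ with the solution $\big(w^q_i(s,\theta_j+\rho+q(i-j))\big)_i$, and lies below it at the neighbours of $j$. By (A2), $Y$ is a super-solution at $j$.

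We can thus apply Lemma \ref{lem:comp}, with $\Omega$ the set of sites at which $Y$ is a super-solution. It gives, for all $j$,
\[
X_j(\tau_{k+1})\le Y_j(h)=w^q_j\big(0,\theta_j+\lambda(p)h\big).
\]
For $T$ large, $\theta_j+\lambda(p)h\le\Phi(\tau_{k+1},j)+E_k+(C_1+\nu+1)\rho$. This is \eqref{eq:Hk} for $k+1$, and the proposition is proved. \qed

\section{Optimality}\label{s6}

\subsection{A family of forces}

Let $P$, $u_0$ and $m_0$ be as in Theorem \ref{th:opt}. The cube $P$ has radius $1/30$. Let $b^*$ be its centre and $P'$ the concentric closed cube of radius $1/60$, so that
\begin{equation}\label{eq:gap}
u_0(y)-b\cdot y\ge|y|/60\qquad\text{for }b\in P' .
\end{equation}
A \emph{comb} of step $\eta>0$, size $N\ge1$ and centre $b$ is a family of points $b_l=b+l\eta\be_1\in P'$, $|l|\le N$. Its \emph{teeth} are the open cubes $\{|p-b_l|<\eta/2\}$, and a tooth has the parity of $l$. Take any collection of combs whose teeth are pairwise disjoint. For $c\in\{0,1\}$, let $\mathcal A_c$ be $P$ minus the teeth of parity $c$. These two sets are compact and non-empty, and their union is $P$.

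Let
\[
h_0(\theta)=\theta,\qquad h_1(\theta)=\theta+\tfrac1{10}\sin2\pi\theta,\qquad H_c=h_c^{-1},
\]
so that $\frac13\le h_c'\le2$. We define
\begin{equation}\label{eq:F}
F(V)=\min_{c\in\{0,1\}}\ \min_{a\in\mathcal A_c}\ \max_{|k|\le3}\big(H_c(V_k)-H_c(V_0)-a\cdot k\big).
\end{equation}
This force is periodic, $6$-Lipschitz and non-decreasing in $V_k$ for $k\ne0$, and $\partial F/\partial V_0\ge-3$. So (A1)--(A5) hold for $m_0\le1/12$.

The term $k=0$ shows that $F\ge0$. Hence, for $a\in\mathcal A_c$, the configuration $U_j=h_c(a\cdot j)$ is a stationary solution. It follows that $\oF=0$ on $P$ and $u^0(t,\cdot)=u_0$. Since $u_0$ is positively homogeneous, the particles start from $U_j(0)=u_0(j)$ for every $\eps$, and
\[
\mathcal E(\eps)=\eps\,U_0(1/\eps).
\]

\begin{lem}[\bf Motion caused by one comb]\label{lem:comb}
If the collection contains a comb of step $\eta$ and size $N$, then
\[
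U_0(\tau)\ge\min\Big(\frac{\eta\tau}4,\ \frac N{1200\,\eta}\Big)-3\qquad\text{for all }\tau\ge0 .
\]
\end{lem}

\begin{proof}
Since $F\ge0$, the velocities are non-negative. So $U_0$ is non-decreasing and $X_j(\tau)\ge u_0(j)$. Set $\gamma=1/40$ and $R=2\gamma N/\eta$, so that $R/60=N/(1200\eta)$. We may assume $R\ge3$.

\step{Step 1: two convex phases}
For $c\in\{0,1\}$, let
\[
\Phi_c(y)=\max\big\{b_l\cdot y-\gamma l^2:\ |l|\le N,\ l\equiv c\ (\mathrm{mod}\ 2)\big\}.
\]
With $t=\eta y_1/(2\gamma)$, we have $b_l\cdot y-\gamma l^2=b\cdot y+\gamma t^2-\gamma(l-t)^2$. If $|y_1|\le R$, then $|t|\le N$, and there are admissible $l$ of both parities within distance $1$ of $t$. Therefore
\begin{equation}\label{eq:close}
|\Phi_0(y)-\Phi_1(y)|\le\gamma\qquad\text{for }|y_1|\le R .
\end{equation}
We set
\[
\Theta_c(j)=\Phi_c(j)+\eta\tau/4,\qquad Y_j(\tau)=\min_{c}h_c(\Theta_c(j)).
\]
Then $Y_j'\le\eta/2$ a.e.

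Let $J_0=[\frac1{20},\frac9{20}]$ and $J_1=J_0+\frac12$. Since $\frac1{10}\sin\frac\pi{10}>\gamma$, we have $h_1(\theta)\ge\theta+\gamma$ on $J_0$ and $h_1(\theta)\le\theta-\gamma$ on $J_1$. By \eqref{eq:close},
\begin{equation}\label{eq:active}
|i_1|\le R\ \text{ and }\ \Theta_1(i)\in J_c+\Z\quad\Longrightarrow\quad H_c(Y_i)=\Theta_c(i).
\end{equation}

\step{Step 2: $F([Y]_j)\ge\eta/2$ on $\Omega=\{j:|j_1|\le R-3\}$}
Fix $j\in\Omega$, $c$ and $a\in\mathcal A_c$. Let $l$ attain the maximum defining $\Phi_c(j)$. Then $|b_l-a|\ge\eta/2$, because $a$ lies outside the tooth of $b_l$. Choose $\sigma\in\{-1,1\}^d$ with $(b_l-a)\cdot\sigma=|b_l-a|_1$, and consider the three vectors
\[
k=(s\sigma_1,\sigma_2,\dots,\sigma_d),\qquad s=1,2,3 .
\]
Each of them satisfies $(b_l-a)\cdot k\ge\eta/2$.

Since $\partial_1\Phi_1\in[\frac13,\frac25]$, the three numbers $\Theta_1(j+k)$ cut $\R/\Z$ into three arcs of length at most $\frac25$. So one of them belongs to $J_c+\Z$. For this $k$, we use \eqref{eq:active} and $H_c(Y_j)\le\Theta_c(j)$ to get
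\[
H_c(Y_{j+k})-H_c(Y_j)-a\cdot k\ge\Phi_c(j+k)-\Phi_c(j)-a\cdot k\ge(b_l-a)\cdot k\ge\eta/2 .
\]

\step{Step 3: comparison}
By Step 2 and $Y_j'\le\eta/2$, the pair $(Y_j-1,\ Y_j-1+m_0\eta)$ is a sub-solution of \eqref{eq:sys} on $\Omega$. By \eqref{eq:gap}, both of its components are at most
\[
\Theta_0(j)\le u_0(j)-|j|/60+\eta\tau/4 .
\]
So it lies below $X$ at $\tau=0$. It also lies below $X$ outside $\Omega$, as long as $\eta\tau/4\le(R-3)/60$. For these times, Lemma \ref{lem:comp} gives
\[
U_0(\tau)\ge Y_0(\tau)-1\ge\eta\tau/4-2 .
\]
For later times we use that $U_0$ is non-decreasing.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:opt}]
(i) For $k\ge7$, take the comb of step $\eta_k=2^{-k}$, size $\lfloor1/(60\eta_k)\rfloor$ and centre $b^*+2\eta_k\be_2$. On its teeth, $p_2-b_2^*\in(\frac32\eta_k,\frac52\eta_k)$, so all the teeth are disjoint. Given a small $\eps$, we apply Lemma \ref{lem:comb} to the comb with $\eta_k\le\eps^{1/3}<2\eta_k$. This gives $U_0(1/\eps)\ge c\,\eps^{-2/3}-3$.

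(ii) Let $\rho_k=2^{-k}/120$ for $k\ge1$, and choose disjoint open intervals $I_k\subset P'$ of lengths $4\rho_k$. Choose $\eps_k\le\rho_k^2$ so small that
\[
\omega(\eps_k)+\eps_k^{2/3}\le\rho_k^{1/3}/k ,
\]
and set $\eta_k=(\rho_k\eps_k)^{1/3}\le\rho_k$. At the centre of $I_k$, place a comb of step $\eta_k$ and size $\lfloor\rho_k/\eta_k\rfloor\ge\rho_k/(2\eta_k)$. Its teeth lie in $I_k$. Lemma \ref{lem:comb} gives
\[
\mathcal E(\eps_k)\ge\eps_k^{1/3}\Big(\frac{\rho_k^{1/3}}{2400}-3\eps_k^{2/3}\Big)\ge\Big(\frac k{2400}-3\Big)\,\omega(\eps_k)\,\eps_k^{1/3}
\]
for all large $k$.
\end{proof}

\subsection{Masses above the threshold}

\begin{proof}[Proof of Theorem \ref{th:mass}]
Fix $\beta_0\in(1/(4m_0),\beta)$ and $\kappa=(\beta-\beta_0)/2$. The oscillator $m_0y''+y'+\beta_0y=0$ is underdamped. So, released at rest from $-a<0$, it increases until it reaches $0$, where its velocity is $aw$ for some $w>0$ independent of $a$. Choose $a\in(\frac12,1)$ with
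\[
(1-a)(1+4\beta_0/w)<m_0w/4 .
\]
Let $f$ be smooth and $1$-periodic, with $f(y)=-\beta_0y$ on $[-a,0]$ and $f'\ge-\beta_0$ everywhere. Then $|f|\le\beta_0$ and $\partial F/\partial V_0\ge-\beta$. The solution of the chain is $U_j=j+y(\tau)$, where
\[
m_0y''+y'=f(y),\qquad y(0)=1/\eps,\quad y'(0)=0 .
\]

If $1/\eps$ is an integer, $y$ is constant. Along these values of $\eps$, $u^\eps(t,x)\to x+1$.

If $1/\eps\in\Z-a$, we subtract an integer and assume $y(0)=-a$. The particle reaches $0$ with velocity at least $w/2$. As long as $y'\ge w/4$, we have $m_0\,dy'/dy\ge-1-4\beta_0/w$. By the choice of $a$, the particle therefore reaches $1-a$ with positive velocity, at some time $\tau_1$. Orbits in the phase plane do not cross. Hence each later period is entered with positive velocity and is crossed faster than the first one. So $y(\tau)\ge y(0)+\tau/\tau_1-1$. Along these values of $\eps$, $\liminf u^\eps(t,x)\ge x+1+t/\tau_1$.
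\end{proof}

\end{document}
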